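# Inflections and independent double tangents without anti-convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thorbergsson and Umehara proved the formula $i-2\delta=3$ for anti-convex curves in the real projective plane. They asked whether it holds for all non-contractible simple closed curves. We show that it does not. For a class of double tangents that coincides with theirs on anti-convex curves, we prove $i-2\delta\ge3$ on every such curve, with equality as soon as one tangent line meets the curve in a connected set. We also give an exact formula for all generic curves, and we settle their second question, on clean flexes of even order.

## 1. Introduction

### Setting

A *curve* means a simple, non-contractible, $C^1$-regular closed curve in $P^2$ that is not a line and is a finite union of convex arcs, segments being allowed. The last condition is the assumption in [TU] that there are finitely many true inflections: on a local graph, the slope is monotone between true inflections.

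We identify a curve with its lift $\gamma:\mathbb R\to S^2$, where $\gamma(t+1)=-\gamma(t)$. A *chart* is the orientation-preserving central projection of an open hemisphere.

An *inflection* is a maximal straight piece, possibly a point, at which the direction of turning changes. Every other parameter has a *sign*: $+$ where the curve turns left and $-$ where it turns right. Straight pieces other than inflections inherit the sign of their neighbours. The number $i$ of inflections per period is odd, because the antipodal map reverses orientation. An inflection is *clean* if its tangent line meets the curve in $P^2$ nowhere else.

A *double tangent arc* is an interval $[a,b]$ such that $\gamma[a,b]$ lies in a chart, has the same tangent line at both ends, and lies on the same side of that line near both ends. We use two nondegeneracy conventions that are implicit in [TU]: the endpoints lie in no inflection, and the arc neither begins nor ends with a segment. The *chord* is the segment from $\gamma(a)$ to $\gamma(b)$.

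Arcs are *independent* if, modulo 1, any two have disjoint interiors or one lies in the interior of the other. Let $\delta$ be the largest size of an independent family of double tangent arcs.

### Known results

Möbius proved that $i\ge3$. Ghomi [G] extended this to curves with double points and singularities. The formula of Fabricius-Bjerre [F] and its projective versions [P, T, B] count all double tangents with signs. They do not concern independent families.

For independent families, the best result I know is Theorem A of Thorbergsson and Umehara [TU]. A curve is *anti-convex* if through **each** of its points there is a transversal line meeting it nowhere else. For such curves they proved
$$i-2\delta=3.\tag{$*$}$$
They asked whether $(*)$ holds without anti-convexity.

### New results

Call a double tangent arc $[a,b]$ *proper* if it satisfies the following two conditions.

* **(P1)** Both end tangent vectors point in the direction of the chord, and the total rotation of the tangent along the arc is zero. The endpoints then have a common sign $\varepsilon$.
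* **(P2)** Let $W$ be the winding number function of the loop formed by the arc and the reversed chord, extended by zero outside the chart. Then $\varepsilon W\le0$, where defined, near every point $\gamma(t)$ with $t\notin[a,b]+\mathbb Z$.

These conditions do not depend on the chart, since the hemispheres containing the arc form a connected family. Let $\delta_{\rm pr}$ be the largest size of an independent family of proper arcs.

The basic examples are *bays*. A bay is a double tangent arc whose end tangents point in the direction of the chord, which lies in one closed half-plane of its double tangent, and which meets the chord only at its ends.

**Theorem 1.**

1. *Every curve satisfies $i-2\delta_{\rm pr}\ge3$.*
2. *If the curve has at least one clean inflection, then $i-2\delta_{\rm pr}=3$, and $\delta_{\rm pr}$ is attained by a family of bays.*

On an anti-convex curve every double tangent arc is proper (Lemma 6), and a clean inflection exists [TU, Proposition 1.4 and Theorem 2.10]. So Theorem 1 contains $(*)$. Part 1 refines Möbius' theorem for all curves. Part 2 replaces a condition at every point by a condition on one line.

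Some restriction on the arcs is necessary, because the question of [TU] has a negative answer.

**Theorem 2.** *For every $N$ there is a curve with a clean inflection, $i=3$ and $\delta\ge N$.*

There is nevertheless an exact formula with no hypothesis of convexity type. Call a curve *generic* if it is smooth, its curvature has only simple zeros, and every multiple tangent line touches it at exactly two points, neither an inflection.

A *direct double tangent* is a pair $\{a,b\}\subset\mathbb R/\mathbb Z$ with the same oriented tangent line. Equivalently, it is a double point of the closed dual curve
$$\Gamma=\gamma\times\gamma'/|\gamma'|:\ \mathbb R/\mathbb Z\to S^2.$$
A family of such pairs is *noncrossing* if no two interlace.

Take a noncrossing family of $d$ pairs that is maximal under inclusion. Cut $\Gamma$ at these double points and reconnect it according to its orientation. This gives $d+1$ closed curves, and by maximality they are Jordan curves.

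Let the line $v^\perp$, where $v\in S^2$, meet the curve transversally in $n$ points of $P^2$. Let $D\subset S^2$ be the disc on the left of $\gamma$. Define

* $c$ as the number of components of $D\cap\{x:x\cdot v<0\}$;
* $\nu$ as the number of the $d+1$ Jordan curves that have $v$ on their right.

**Theorem 3.** *For every generic curve, every maximal noncrossing family and every such $v$,*
$$i-2d=2c+1-4\nu .$$
*Moreover, $i-2d\equiv3\pmod4$ and $i-2d\le n+2$. In particular, $i-2d\le3$ if some transversal line meets the curve in at most three points.*

The second question in [TU] concerns clean inflections of higher order. Let $m\ge2$, and let $\mathcal H$ be the $m$-dimensional space of forms of degree $m-1$ in $\cos t,\sin t$. Let $f\in C^{m-1}(\mathbb R)$ satisfy $f(t+\pi)=(-1)^{m-1}f(t)$, and let $\varphi_s\in\mathcal H$ have the same $(m-1)$-jet as $f$ at $s$. The point $s$ is a *clean flex of order $m$* if the zero set of $f-\varphi_s$ is connected in $\mathbb R/\pi\mathbb Z$.

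For odd $m$, the existence of $m+1$ clean flexes is the main theorem of [TU2], after rescaling $t$. For even $m$, it is proved in [TU, §5] for $m=2$ under a discreteness assumption. It is left open there for $m\ge4$, even for generic $f$.

**Theorem 4.** *For every $m\ge2$ and every such $f\notin\mathcal H$, there are clean flexes $t_0<\dots<t_m<t_0+\pi$ with pairwise disjoint zero sets. Each $f-\varphi_{t_j}$ has a constant weak sign on $(t_j,t_j+\pi)$, and these signs alternate with $j$.*

I do not determine exactly which curves give equality in Theorem 1(1).

## 2. Proper arcs

We use the secant map from Hopf's proof of the Umlaufsatz [H].

**Lemma 5.** *Let $\sigma:[a,b]\to\mathbb R^2$ be a simple $C^1$-regular arc.*

1. *If $\sigma$ has a supporting line at each endpoint, and both end tangents point in the direction of $\sigma(b)-\sigma(a)$, then its total rotation is zero.*
2. *Suppose $\sigma$ runs inside a vertical strip from the left side to the right side and is transversal to the sides at its ends. If its continuous tangent angle starts in $(-\pi/2,\pi/2)$, then it ends in that interval.*

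*Proof.* The direction of $\sigma(t)-\sigma(s)$, extended by the tangent direction for $s=t$, has a continuous argument $\phi(s,t)$ on the triangle $a\le s\le t\le b$. Follow $\phi$ from $(a,a)$ to $(a,b)$ and then to $(b,b)$.

In case 1, the change along each leg is a multiple of $2\pi$ and has absolute value at most $\pi$. In case 2, all the secants involved have positive first coordinate. ∎

**Lemma 6.** *Every bay is proper. On an anti-convex curve every double tangent arc is proper.*

*Proof.* For a bay, (P1) follows from Lemma 5. The arc and chord form a Jordan curve with $W\in\{0,-\varepsilon\}$, which gives (P2).

Now let $\gamma$ be anti-convex, and let $L_t$ be a transversal line meeting it only at $\gamma(t)$. The lines $L_a,L_b$ support the arc $[a,b]$ and are transversal to its double tangent. So both end tangents point in the direction of the chord, and Lemma 5 gives (P1). For $t\notin[a,b]+\mathbb Z$, the line $L_t$ misses the arc and hence its convex hull. Thus $W=0$ near $\gamma(t)$. ∎

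## 3. Proof of Theorem 1(1)

Let $\mathcal F$ be a finite independent family of proper arcs. For $A\in\mathcal F$, let $E_A$ be $A$ with the interiors of the smaller members removed. Let $E_0$ be the circle with the interiors of all members removed. Each inflection lies in exactly one of these sets.

The two ends of a proper arc have the same sign. So each $E_A$ contains an even number of inflections, and $E_0$ contains an odd number. It suffices to show that these numbers are not $0$ and $1$, respectively.

**The sets $E_A$.** Suppose $E_A$ contains no inflection. Then the sign is constant on $E_A$. The removed arcs have rotation zero, so the rotation of $A$ is the sum of the rotations of the components of $E_A$. These all have the same weak sign. The first is nonzero, because $A$ does not begin with a segment. This contradicts (P1).

**The set $E_0$.** Suppose $E_0$ contains exactly one inflection, with terminal parameter $p$. After a reflection, we may assume that $\gamma$ turns weakly left on $E_0\cap[p,p+1]$, and that the outermost members of $\mathcal F$ in $(p,p+1)$ have sign $+$.

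For $y\in S^2$, let $X_y$ be the unit vector field on $S^2\setminus\{\pm y\}$ pointing away from $y$. Put $x=\gamma(p)$. Let $\beta(t)$ be the continuous angle from $X_x$ to $\gamma'(t)$ on $(p,p+1)$. It extends continuously to the endpoints, with values in $2\pi\mathbb Z$ there. Normalize it by $\beta(p)=0$. We claim that
$$\beta(p+1)=0.\tag{1}$$

Use polar coordinates $(r,\psi)$ about $x$, with $\psi$ lifted to $\mathbb R$. For small $\eta>0$, the part of $\gamma[p,p+1]$ with $\eta\le r\le\pi-\eta$ is a single simple arc crossing a strip. On the two omitted end pieces, $\cos\beta>0$. The coordinate tangent angle and $\beta$ always lie in the same quadrant. So Lemma 5(2) gives (1).

We contradict (1) by three observations. Note that $\sin\beta(t)>0$ exactly when $x$ lies strictly on the left of the oriented tangent great circle at $t$.

**(a) $\beta>0$ just after $p$.** There the curve turns left and is not straight, so $x$ lies strictly on the left of its tangents.

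**(b) If $t_0\in(p,p+1]$, $\beta(t_0)=0$, and $\gamma$ turns weakly left just before $t_0$, then $\beta\le0$ just before $t_0$.**

Let $t_0<p+1$. In a chart containing $x$ and $\gamma(t_0)$, write the curve locally as a convex graph $g(u)$ with $g(0)=g'(0)=0$. Then $x=(-\rho,0)$ with $\rho>0$. The sign of $\sin\beta$ is that of $g'(u)(u+\rho)-g(u)$, which is at most $0$ for small $u<0$.

If $t_0=p+1$, then $-x=\gamma(t_0)$ lies weakly on the left of the preceding tangents, so $x$ lies weakly on their right.

**(c) If $[a,b]$ is an outermost member and $\beta(a)>0$, then $\beta(b)>0$.**

Choose $j\ge0$ with $j\pi\le\beta(a)<(j+1)\pi$. For $y$ near $x$, let $\beta_y$ be the angle from $X_y$ to $\gamma'$ on $[a,b]$, chosen close to $\beta$. Choose $y$ so that $j\pi<\beta_y(a)<(j+1)\pi$. Such points exist arbitrarily close to $x$, and for $j=0$ we take $y=x$.

The point $y$ is off the double tangent. So along the chord, the angle from $X_y$ to the chord stays in $(j\pi,(j+1)\pi)$.

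In a chart, $X_y$ is radial about whichever of $\pm y$ lies in the chart, and it has constant direction if neither does. Its rotation around the loop is therefore $2\pi(W(y)+W(-y))$. The tangent has rotation zero along both the arc and the chord. Passing between spherical and chart angles preserves each interval $(l\pi,(l+1)\pi)$. Hence
$$j\pi<\beta_y(b)+2\pi\bigl(W(y)+W(-y)\bigr)<(j+1)\pi .$$
By (P2), $\beta_y(b)>j\pi$. This proves (c) for $j=0$. For $j\ge1$, let $y\to x$ to get $\beta(b)\ge\pi$.

By (a), $\beta$ becomes positive. By (b), it cannot return to zero along a component of $E_0$. By (c), positivity passes from each component to the next. So $\beta(p+1)>0$, contradicting (1).

Therefore $i\ge3+2|\mathcal F|$. ∎

## 4. Proof of Theorem 1(2)

We find the bays by taking convex hulls recursively.

Let $\gamma[a,c]$ be an arc in a chart that is not a segment, and let $K$ be its convex hull. Call $t\in[a,c]$ a *positive contact* if $K$ lies weakly on the left of the oriented tangent at $t$, and a *negative contact* if $K$ lies weakly on its right. No parameter is both. Every interior parameter with $\gamma(t)\in\partial K$ is one or the other.

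Call $[a,c]$ an *S-arc* if

* one endpoint is a positive contact and the other is a negative contact;
* whenever an endpoint lies in an inflection of $\gamma$, its tangent line meets the arc only at that endpoint.

The first and last non-straight parts of an S-arc turn in opposite directions. So it has an odd number of interior inflections.

**Lemma 7.** *Let $[a,c]$ be an S-arc. Suppose $a$ and $e\in(a,c)$ are positive contacts, with no positive contact between them. Then $[a,e]$ is a bay and $[e,c]$ is an S-arc.*

*Proof.* Let $J$ be the open counterclockwise arc of $\partial K$ from $\gamma(a)$ to $\gamma(c)$. Extend $\gamma[a,c]$ by outer normal rays of $K$ at its endpoints. The extended arc separates the plane. The part of the exterior of $K$ adjacent to $J$ lies on its right, and the other part lies on its left. So the interior positive contacts are exactly the parameters mapped into $J$.

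These contacts occur along $J$ in the order of the parameter. Indeed, if $s<t$ and $\gamma(t)$ preceded $\gamma(s)$ on $J$, the disjoint arcs $\gamma[a,s]$ and $\gamma[t,c]$ in $K$ would join interlaced pairs of boundary points.

Thus the open part of $J$ between $\gamma(a)$ and $\gamma(e)$ misses the arc. It contains no extreme point of $K$, so it is a segment. At the positive contacts $a$ and $e$, the counterclockwise direction of $\partial K$ along this segment is that of $\gamma'$. Hence $\gamma[a,e]$ is tangent to its chord in the right direction at both ends, lies on its left, and meets it only at the ends.

The maximal straight piece through $e$ begins at $e$ and consists of positive contacts, so it ends before $c$. The curve lies on its left on both sides, so it is not an inflection. Also $a$ is in no inflection, since its tangent line contains $\gamma(e)$. Both assertions follow. ∎

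**Lemma 8.**

* $(S_m)$ *An S-arc with $2m+1$ interior inflections contains $m$ independent bays.*
* $(B_m)$ *A bay with $2m$ inflections contains $m$ independent bays, itself included.*

*Proof.* Statement $(S_0)$ is trivial. Let $m\ge1$, and assume both statements for smaller indices.

*Proof of $(B_m)$.* Place the chord of the bay $[a,b]$ on the horizontal axis, pointing right. After a reflection, the bay lies above the axis. The Jordan domain $U$ bounded by the bay and its chord lies on the right of the arc.

Let $\gamma(c)$ be a highest point of the bay. It lies in no inflection. Since $U$ lies below the tangent there, $\gamma'(c)$ points right. So $[a,c]$ and $[c,b]$ are S-arcs. They have $2m_1+1$ and $2m_2+1$ inflections, with $m_1+m_2=m-1$. Together they supply $m-1$ independent bays.

None of these has $a$ or $b$ as an endpoint. Otherwise its other endpoint would be an interior point of $[a,b]$ lying on the axis, with tangent pointing right. Then $U$ would contain points below the axis. So $[a,b]$ can be added to the family.

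*Proof of $(S_m)$.* After a reflection, $a$ is the positive end and $c$ the negative end. Choose $u<u'$ in the first and last interior inflections.

Consider the pairs $(a',c')\in[a,u]\times[u',c]$ for which $\gamma[a',c']$ lies weakly on the left of its tangent at $a'$ and weakly on the right of its tangent at $c'$. They form a nonempty compact set. Choose a pair minimizing $c'-a'$.

The parameter $a'$ is not in the first interior inflection, since just after that inflection the curve passes to the right of its tangent. Likewise $c'$ is not in the last one. So $[a',c']$ is an S-arc with the same $2m+1$ interior inflections.

Its convex hull has an extreme point other than the two endpoints, so it has an interior contact. Reversing the parametrization if necessary, we may assume this contact is positive. By minimality there is no positive contact in $(a',u]$. So there is a first positive contact $e$ after $a'$, and $u<e<c'$.

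By Lemma 7, $[a',e]$ is a bay. It has $2j$ inflections for some $1\le j\le m$. The arc $[e,c']$ is an S-arc with $2(m-j)+1$ inflections. Now apply $(B_j)$ and $(S_{m-j})$. ∎

We now prove the equality. Let $[p_0,p_1]$ be a clean inflection, with oriented tangent great circle $C$. Put $a=p_1$, $b=p_0+1$ and $x=\gamma(a)$. After a reflection, the open arc from $a$ to $b$ lies strictly on the left of $C$.

Let $M\subset C$ be the half circle from $x$ to $-x$ in the direction $\gamma'(a)$. The inflection has length less than $\pi$. So $\gamma(b)=-\gamma(p_0)$ lies on $M$, and $\gamma'(b)$ agrees with the orientation of $M$.

The longitude $\psi$ about $x$, measured from $M$, is therefore continuous on $[a,b]$. It vanishes at the ends and lies in $(0,\pi)$ between them. Let it be maximal at $c$.

The arc lies in the lune $0\le\psi\le\psi(c)$. Together with part of $M$, it bounds a Jordan domain in this lune, and that domain lies on its right. Hence the lune lies on the right of the oriented tangent at $c$. It lies on the left of the tangents at $a$ and $b$.

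Each of $\gamma[a,c]$ and $\gamma[c,b]$ is a compact subset of a lune of angle less than $\pi$, and each misses one vertex of the lune. So each lies in a chart and is an S-arc. If they have $2m_1+1$ and $2m_2+1$ interior inflections, then
$$i=3+2(m_1+m_2).$$
Lemma 8 gives $m_1+m_2$ independent bays. Lemma 6 and Theorem 1(1) complete the proof. ∎

## 5. Proof of Theorem 2

In the affine plane $\mathbb C$, with imaginary unit $\mathbf i$, put
$$z(\theta)=\int_0^\theta e^{-|u|+\mathbf iu}\,du,\qquad|\theta|\le(2N+2)\pi .$$
Then $z(-\theta)=-\overline{z(\theta)}$. For $\theta\ge0$ this is the logarithmic spiral $\frac{1+\mathbf i}2(1-e^{(-1+\mathbf i)\theta})$, and
$$2\operatorname{Re}z=1-e^{-\theta}(\cos\theta-\sin\theta),\qquad 2\operatorname{Im}z=1-e^{-\theta}(\cos\theta+\sin\theta).$$
The real part is positive for $\theta>0$, so the whole arc is embedded. It is $C^2$ in arc length, with curvature $e^{|\theta|}$. Its highest points are exactly $z(\pm\pi)$.

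For small $\eta>0$, the boundary of its $\eta$-neighbourhood is a simple $C^1$ closed curve. It consists of two semicircles and the parallel arcs $z_\pm=z\pm\eta\,\mathbf ie^{\mathbf i\theta}$. Traversed clockwise, it turns left along $z_+$ and right everywhere else. Its highest points are $z_-(\pm\pi)$, and at both it heads to the right.

Delete the part of $z_-$ with $|\theta|<\pi$. Replace it by the horizontal segment that runs from $z_-(\pi)$ to the right, through infinity, to $z_-(-\pi)$. The result is simple and $C^1$. It crosses the line at infinity once, so it is non-contractible.

Its inflections are the two ends of $z_+$ and the new segment. The last of these is clean. Thus $i=3$.

By symmetry, the arcs $z_+[-2j\pi,2j\pi]$, for $1\le j\le N$, have a common horizontal tangent at their two ends and lie above it near both ends. They are strictly nested, so $\delta\ge N$. ∎

## 6. Proof of Theorem 3

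Parametrize $\gamma$ by arc length, with unit tangent $T$ and geodesic curvature $k$. Then
$$T'=-\gamma+k\Gamma,\qquad\Gamma'=-kT,$$
and $(\gamma,T)$ is a positive orthonormal basis of $T_\Gamma S^2$.

The double points of $\Gamma$ are transversal. Indeed, $\Gamma(a)=\Gamma(b)$ and $T(a)=\pm T(b)$ would force $\gamma(a)=\pm\gamma(b)$.

At an inflection $s=0$, the coordinates of $\Gamma$ in the basis $(\gamma(0),T(0))$ have leading terms $k'(0)(s^3/3,-s^2/2)$. So $\Gamma$ has an ordinary cusp there, with exterior angle $-\pi$.

Project stereographically from $v$, preserving orientation and sending $-v$ to the origin. By transversality, $\Gamma$ avoids $\pm v$. Let $R$ be the total rotation in this plane of the vector field $\gamma$ along $\Gamma$, over one period. It is also the rotation of the tangent line $\mathbb RT$ of $\Gamma$.

Apply the Umlaufsatz to the $d+1$ Jordan curves. Exactly $\nu$ of them are counterclockwise. The two exterior angles created at each cut cancel. Hence
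$$R-\pi i=2\pi(2\nu-d-1).\tag{2}$$

We next compute $R$. Put $h=v\cdot\gamma$. The outward radial direction at $\Gamma$ is $h\gamma+h'T$. The vector $(h,h')$ never vanishes and is reversed after one period. It crosses the axis $h=0$ exactly $n$ times, always clockwise, so it rotates by $-n\pi$. Therefore
$$R=\Theta+n\pi,\tag{3}$$
where $\Theta$ is the change of the polar angle of $\Gamma$.

Now use the central projection of $H=\{x\cdot v<0\}$. The lifted curve has $n$ arcs in $H$, and together they cover one period. Along them, the projection of $\Gamma$ to $v^\perp$ is a left normal of the projected curve. So $\Theta$ is the sum of the total rotations of these $n$ plane arcs.

Suppose a component of $D\cap H$ is bounded by $j$ of these arcs and by arcs of $\partial H$ of total length $\omega$. Truncate it by a large circle and apply the Umlaufsatz. The $2j$ corners tend to right angles, so the rotations of its $j$ arcs add up to $2\pi-j\pi-\omega$.

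Over all components, $\sum j=n$. Also $\sum\omega=\pi$, because the antipodal map exchanges the two sides of $\gamma$. Thus $\Theta=2\pi c-n\pi-\pi$, and (3) gives
$$R=(2c-1)\pi .$$
Substituting in (2) yields $i-2d=2c+1-4\nu$.

The bundle of tangent lines of $S^2$ has fundamental group $\mathbb Z/4$, generated by a fibre. The class of the loop $(\Gamma,\mathbb R\gamma)$ is $R/\pi$ modulo 4, and it does not change under isotopies of the curve. Every non-contractible simple closed curve in $P^2$ is isotopic to a line, for which $R=\pi$. So $c$ is odd, and $i-2d\equiv3\pmod4$.

Finally, the $n$ arcs cut $H$ into $n+1$ regions. By antipodal symmetry, $c(v)+c(-v)=n+1$. Choosing the sign of $v$ with $2c\le n+1$ gives $i-2d\le n+2$. For $n\le3$, the congruence improves this to $i-2d\le3$. ∎

## 7. Proof of Theorem 4

Put $r=m-1$. For a base point $p$ and $t\in(p,p+\pi)$, set
$$x=-\cot(t-p),\qquad F(x)=\frac{f(t)-\varphi_p(t)}{\sin^r(t-p)} .$$
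Division by $\sin^r(t-p)$ identifies $\mathcal H$ with the polynomials in $x$ of degree at most $r$. So the differences between $f$ and its osculating functions correspond to the functions $F-T^r_s$. Here $T^k_s$ denotes the Taylor polynomial of $F$ of degree $k$ at $s$.

For large $|x|$ we have $F(x)=x^rG(1/x)$, where $G$ is $C^r$ and has zero $r$-jet at $0$. Differentiating gives
$$F^{(k)}(x)\to0\quad\text{as }x\to\pm\infty,\qquad0\le k\le r.\tag{4}$$

**We can choose $p$ so that $F$ takes both signs.** Suppose not. Then each $f-\varphi_p$ has one weak sign on $(p,p+\pi)$. It never vanishes identically, so by continuity the sign is independent of $p$, say $+$. For a fixed base point, this gives $F\ge T^r_s$ on $[s,\infty)$ for every $s$.

Given $a<b$, let $s$ maximize $F^{(r)}$ on $[a,b]$. Taylor's formula gives $F\le T^r_s$ on $[s,b]$, so equality holds there. Hence $F^{(r)}(b)=F^{(r)}(s)\ge F^{(r)}(a)$. Thus $F^{(r)}$ is monotone. By (4), $F=0$, contrary to $f\notin\mathcal H$.

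Fix $p$ so that $F$ takes both signs.

**Claim.** *For $0\le k\le r$ there are points $s_0<\dots<s_{k+1}$ and alternating signs $\varepsilon_j$ such that*
$$\varepsilon_jF^{(k)}(s_j)>0,\qquad\varepsilon_j(x-s_j)^k\bigl(F-T^k_{s_j}\bigr)(x)\le0\quad\text{for all }x.\tag{5}$$
*For $k\ge1$, the zero sets of the functions $F-T^k_{s_j}$ are pairwise disjoint compact intervals, possibly points.*

For $k=0$, take a global maximum and a global minimum of $F$.

Assume the claim for some $k<r$, and put $h=F^{(k+1)}$. The second inequality in (5) forces $h(s_j)=0$. The points $s_j$ cut $\mathbb R$ into $k+3$ intervals. By (4) and (5), the increments of $F^{(k)}$ across these intervals are nonzero and alternate in sign. We find one new point in each interval, whose sign is that of the increment.

Let $(a,b)$ be one of the intervals. Replacing $F$ by $-F$ if necessary, assume its increment is positive. Then $a$ has sign $-$ and $b$ has sign $+$, whenever they are finite. By Taylor's formula, (5) gives
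$$\int_x^a|x-u|^kh(u)\,du\le0\quad(x<a),\qquad\int_b^x|x-u|^kh(u)\,du\le0\quad(x>b).\tag{6}$$

The function $h$ tends to zero at both ends of $(a,b)$ and is positive somewhere in it. So it attains a maximum $\mu>0$ at some $s\in(a,b)$. By Taylor's formula again, $(x-s)^{k+1}(F-T_s^{k+1})(x)$ has the sign of
$$I(x)=\int_{\min(s,x)}^{\max(s,x)}|x-u|^k\bigl(h(u)-\mu\bigr)\,du .$$

The part of this integral inside $[a,b]$ is at most zero, by the choice of $\mu$. If $x\notin[a,b]$, the remaining part is strictly negative, by (6) and $\mu>0$. Thus $I(x)\le0$. Equality holds exactly when $x\in(a,b)$ and $h\equiv\mu$ between $s$ and $x$. These $x$ form a compact subinterval of $(a,b)$. This proves the claim.

For $k=r$ we obtain $r+2=m+1$ points $s_j$. Let $t_j\in(p,p+\pi)$ be the corresponding parameters. The polynomial $T^r_{s_j}$ has nonzero coefficient of $x^r$, while $F\to0$ at infinity. So $f-\varphi_{t_j}$ does not vanish at $p$. Its zero set modulo $\pi$ is therefore the interval given by the claim.

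Finally, (5) and the relation $f(t+\pi)=(-1)^rf(t)$ give $\varepsilon_j(f-\varphi_{t_j})\le0$ on $(t_j,t_j+\pi)$. ∎
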